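\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\etaC}{\eta_{\rm C}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Inferred Thermal Efficiency for Any Number of Reservoirs:\\ Universal Limits and Bounds at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We infer the efficiency of reversible work extraction from $N$ identical finite reservoirs, some initially hot and the rest cold, when the final temperatures and their labels are uncertain. For two reservoirs of constant heat capacity, the average estimate near equilibrium is known to be $1/2$ of the Carnot value $\etaC$ with known labels, and $1/3$ with unknown labels. We show that the general values are $1/N$ and $1/(N+1)$, for any material, any regular prior and any division into hot and cold reservoirs. Partial knowledge of the labels enters through a single number $m$ and gives an explicit fraction $F_N(m)$. For constant heat capacity and a prior uniform in the entropies, we find the exact distribution of the estimated efficiency. We prove that its mean lies between $F_N\etaC$ and $F_N\etaC/[1-(1-F_N)\etaC]$ at every temperature ratio, and that the constant $F_N$ is optimal in both bounds.
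\end{abstract}
\maketitle

\section{Introduction}

An observer who is told only part of what happened in a thermodynamic process can still form rational expectations about the rest, by assigning probabilities to the missing data \cite{Jeffreys,Jaynes}. Johal, Rai and Mahler (JRM) \cite{JRM} applied this idea to a reversible engine between two finite reservoirs of constant heat capacity. In their game, the observer may be unsure both of a final temperature and of the reservoir to which it belongs. They found that losing the labels lowers the largest estimated efficiency from the Carnot value $\etaC$ to the Curzon-Ahlborn value \cite{CA}. Their main result concerns the average over the unknown temperature. Near equilibrium, it is $\etaC/2$ with known labels and $\etaC/3$ with unknown labels. The fraction $1/3$ had also appeared in a Bayesian treatment of a quantum engine \cite{Thomas}.

The later work known to us has stayed with two reservoirs. Aneja and Johal derived a prior that is uniform in the entropy of a reservoir \cite{AJ1,AJ2}, and named multipartite systems as a problem for the future \cite{AJ2}. Reservoirs of unequal size were treated in Refs.~\cite{J14,AKJ}. With complete information, Johal and Rai \cite{JR} built the source and the sink from copies of one system, each group sharing a single temperature. They showed that near equilibrium the efficiency at maximum work lies between $\etaC/2$ and $\etaC/(2-\etaC)$; see also Ref.~\cite{J16}. The same interval occurs for low-dissipation engines at maximum power \cite{EKLV}.

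Here we solve the inference problem for $N$ reservoirs, each with its own final temperature, and for arbitrary probabilities on the labels. The average estimate $\bar\eta$ behaves near equilibrium as $F_N(m)\etaC$, whatever the material and the (regular) prior. The number $m\in[0,1]$ measures our knowledge of the labels, and
\begin{equation}
F_N(1)=\frac1N,\qquad F_N(0)=\frac1{N+1}.
\label{ends}
\end{equation}
The two classes of JRM are the case $N=2$. We then remove the restriction to small temperature differences. For constant heat capacity, we obtain sharp bounds on $\bar\eta$ that hold for every temperature ratio and are new even for $N=2$.

Section II sets up the model, finds the largest estimated efficiency and gives an equivalent irreversible process. Section III treats the average estimate, first near equilibrium and then at arbitrary temperatures. Section IV is a summary.

\section{The Model}

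\subsection{Complete information}

Consider $N\ge2$ identical reservoirs. Each has a smooth fundamental relation $U(S)$, with temperature $T=U'>0$ and heat capacity $C=T/U''>0$. The source consists of $k$ reservoirs at $T_+$, and the sink of $N-k$ reservoirs at $T_-<T_+$, where $1\le k\le N-1$. Their initial entropies and energies are $S_\pm$ and $U_\pm$. We write
\[
p=\frac kN,\quad q=1-p,\quad n=N-1,\quad \theta=\frac{T_-}{T_+},\quad \etaC=1-\theta .
\]
A reversible work source leaves the reservoirs with entropies $S_1,\dots,S_N$ on the $n$-dimensional hyperplane
\begin{equation}
\sum_j S_j=NS_c,\qquad S_c=pS_++qS_- .
\label{plane}
\end{equation}
The work extracted is
\begin{equation}
W=kU_++(N-k)U_--\sum_jU(S_j).
\end{equation}
It is strictly concave, and has its maximum $W_0$ when all $S_j=S_c$. As in Refs.~\cite{JRM,J14}, we admit every final state with positive work. These states form a bounded convex set $K$, which is invariant under permutations.

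Suppose that the indices in a set $I$ of size $k$ belong to the source. The net heat drawn from the source is $Q_I=kU_+-\sum_{j\in I}U(S_j)$, and the sink receives $Q_I-W$. Let $\Sigma$ be the entropy lost by the source, which equals that gained by the sink. Convexity of $U$ gives $Q_I\le T_+\Sigma$ and $Q_I-W\ge T_-\Sigma$. Hence Carnot's inequality
\begin{equation}
W\le\etaC Q_I
\label{carnot}
\end{equation}
holds on the whole hyperplane, for every $I$.

\subsection{Uncertain labels}

Suppose that we receive the list of final temperatures, but not the reservoir that each entry describes. Our belief is a probability distribution over the $N!$ assignments. Following JRM, we take it to be independent of the listed values. If $P_{ij}$ is the probability that reservoir $i$ carries entry $j$, its estimated energy is $\bar U_i=\sum_jP_{ij}U(S_j)$.

The work does not depend on the assignment. The estimated heat and efficiency are
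\begin{equation}
Q=kU_+-\sum_j\gamma_jU(S_j),\qquad \eta=\frac WQ,
\label{eta}
\end{equation}
where $\gamma_j$ is the probability that entry $j$ belongs to the source. Thus $0\le\gamma_j\le1$ and $\sum_j\gamma_j=k$. Since $Q$ is an average of the $Q_I$, it also obeys Eq.~(\ref{carnot}). In particular, $0<\eta\le\etaC$ on $K$.

We measure our knowledge of the labels by the number $m\ge0$ with
\begin{equation}
m^2=\frac{\sum_j(\gamma_j-p)^2}{Npq}=1-\frac{\sum_j\gamma_j(1-\gamma_j)}{Npq}.
\label{m}
\end{equation}
So $m=1$ when we know which entries belong to the source, and $m=0$ when all $\gamma_j=p$. For $N=2$ the probabilities are $(\gamma,1-\gamma)$, we have $m=|2\gamma-1|$, and Eq.~(\ref{eta}) is the estimate of JRM.

Let $\eta^*=\sup_K\eta$. For constant heat capacity, it can be found exactly. Choose units with $C=T_+=1$, so that $U=T$ and $S=\ln T$. For $0\le\nu<\etaC$, the inequality $W>\nu Q$ together with $W\le\etaC Q$ forces $Q>0$ and $W>0$. The part of $K$ on which $\eta>\nu$ is therefore the part of the hyperplane on which $W>\nu Q$, that is,
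\[
\frac1N\sum_j(1-\nu\gamma_j)\,e^{S_j}<p(1-\nu)+q\theta .
\]
The weights can be absorbed by a translation. Put $x_j=S_j+\ln(1-\nu\gamma_j)-\text{const}$, with the constant chosen so that $x$ lies in $H=\{x:\sum_jx_j=0\}$. The condition becomes
\begin{equation}
\ln\Big(\frac1N\sum_je^{x_j}\Big)<u(\nu),
\label{level}
\end{equation}
where
\begin{equation}
u(\nu)=\ln[p(1-\nu)+q\theta]-q\ln\theta-\frac1N\sum_j\ln(1-\nu\gamma_j).
\label{u}
\end{equation}
The minimum over $H$ of the left side of Eq.~(\ref{level}) is zero. Also $u(0)>0$, while $u(\etaC)\le0$ by concavity of the logarithm. Hence $\eta^*$ is the smallest positive root of $u(\nu)=0$, or
\begin{equation}
[p(1-\nu)+q\theta]^N=\theta^{N-k}\prod_j(1-\nu\gamma_j).
\label{root}
\end{equation}
For $N=2$ this reads $(\etaC-\nu)^2=4\gamma(1-\gamma)\theta\nu^2$, and returns the value $\etaC/[1+\sqrt{4\gamma(1-\gamma)\theta}]$ of JRM.

\subsection{An equivalent irreversible process}

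JRM reproduced their estimates by a reversible step followed by thermal contact, and asked whether such a mapping always exists. In the present family of games it does, for any material.

The matrix $P$ is doubly stochastic, so $(\bar U_i)$ is majorized by $(U(S_j))$. We use the classical transfer lemma (Ref.~\cite{MOA}, Lemma 2.B.1 and its proof). If one decreasingly ordered $N$-vector majorizes another, it can be turned into the other in at most $N-1$ steps. Each step moves an amount from a larger entry to a smaller one, without reversing their order.

Now run the reversible step so that the listed energies are placed in the reservoirs in the same order as the $\bar U_i$. This yields the work $W$. Then carry out the transfers. Temperature increases with energy, so each transfer is a spontaneous flow of heat between two reservoirs. At the end, every reservoir has exactly its estimated energy.

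\section{Average estimate of efficiency}

Before the list is disclosed, we describe it by a prior on $K$, with density proportional to a weight $\rho(S_1,\dots,S_N)$. The estimate $\eta$ is then a random variable, with mean
\begin{equation}
\bar\eta=\frac{\int_K\eta\,\rho\,dS}{\int_K\rho\,dS}.
\end{equation}
The choice $\rho=1$ extends the entropy-uniform prior of Refs.~\cite{AJ1,AJ2}. The temperature-uniform prior of JRM is $N=2$ and $\rho=U''(S_1)$.

\subsection{Near equilibrium}

Let the material be arbitrary. We fix $S_c$ and let $\delta=S_+-S_-$ tend to zero, so that $S_+=S_c+q\delta$ and $S_-=S_c-p\delta$. We assume only that the prior is regular: $\rho$ is independent of $\delta$, and is continuous and positive near $(S_c,\dots,S_c)$.

Write $S_j=S_c+\delta\sqrt{Npq}\,x_j$ with $x\in H$. Define $c\in H$ by $c_j=(\gamma_j-p)/\sqrt{Npq}$, so that $|c|=m$. With derivatives taken at $S_c$, Taylor expansion gives
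\begin{align*}
W&=\tfrac12NpqU''\delta^2(1-|x|^2)+o(\delta^2),\\
Q&=NpqU'\delta\,(1-c\cdot x)+o(\delta),\\
\etaC&=U''\delta/U'+o(\delta),
\end{align*}
uniformly for bounded $x$. The rescaled set $K$ is convex and contains $x=0$, so it stays bounded and tends to the unit ball of $H$. The prior becomes uniform on this ball. Inside the ball, $\eta/\etaC$ tends to
\begin{equation}
Z=\frac{1-|x|^2}{2(1-c\cdot x)}.
\label{Z}
\end{equation}
The condition $Z>z$ describes the ball $|x-zc|^2<R(z)$, where
\begin{equation}
R(z)=1-2z+m^2z^2 .
\end{equation}
For $0\le z\le1$, this ball lies within the unit ball because $R(z)\le(1-mz)^2$. It shrinks to a point at the first zero $z_m$ of $R$. Therefore
\begin{equation}
\Prob(Z>z)=R(z)^{n/2},\qquad 0\le z\le z_m=\frac1{1+\sqrt{1-m^2}} .
\label{Zlaw}
\end{equation}
Since $0<\eta/\etaC\le1$, bounded convergence gives
\begin{equation}
\boxed{\ \lim_{\delta\to0}\frac{\bar\eta}{\etaC}=F_N(m)\equiv\E Z=\int_0^{z_m}(1-2z+m^2z^2)^{(N-1)/2}\,dz\ }
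\label{F}
\end{equation}
The limit does not depend on the material or the prior, and it depends on $k$ and the beliefs only through $m$. For $m=1$ the integrand is $(1-z)^{N-1}$ on $[0,1]$. For $m=0$ it is $(1-2z)^{(N-1)/2}$ on $[0,1/2]$. This proves Eq.~(\ref{ends}).

For a closed form, expand the denominator of Eq.~(\ref{Z}) in a geometric series. The weight $1-|x|^2$ has mean $2/(N+1)$ on the ball. Its marginal in one coordinate $t$ is proportional to $(1-t^2)^{N/2}$, with even moments $(\frac12)_\ell/(\frac{N+3}2)_\ell$. Hence
\begin{equation}
F_N(m)=\frac1{N+1}\,{}_2F_1\Big(\frac12,1;\frac{N+3}2;m^2\Big),
\end{equation}
which increases strictly with $m$.

Under a symmetry between source and sink, the next order is universal too. This parallels the coefficient $1/8$ at maximum power or work \cite{ELV,JR}. Assume that $k=N/2$, that $m<1$, and that $\rho$ is smooth and permutation symmetric. Assume also that some permutation $\pi$ satisfies $\gamma_{\pi(j)}=1-\gamma_j$ for all $j$. Consider
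\[
\chi=\frac{\eta}{2-\eta}=\frac{W}{k(U_+-U_-)-\sum_j(2\gamma_j-1)U(S_j)},
\]
and allow $\delta$ to take either sign. The numerator divided by $\delta^2$ and the denominator divided by $\delta$ are smooth in $(\delta,x)$. As $m<1$, the latter does not vanish near the closed unit ball for small $\delta$. By the implicit function theorem, the boundary of the rescaled $K$ moves smoothly with $\delta$. The mean $\bar\chi$ is thus smooth in $\delta$.

Reversing $\delta$ and permuting the list by $\pi$ preserves $W$ and $\rho$, and changes the sign of the denominator. So $\bar\chi$ is odd in $\delta$. The same is true of $\chi_{\rm C}=(T_+-T_-)/(T_++T_-)$, and hence $\bar\chi=F_N\chi_{\rm C}+O(\etaC^3)$. Using $\eta=2\chi-2\chi^2+O(\etaC^3)$ and $2\chi_{\rm C}=\etaC+\etaC^2/2+O(\etaC^3)$, we obtain
\begin{equation}
\bar\eta=F_N(m)\,\etaC+\tfrac12\,\E[Z(1-Z)]\,\etaC^2+O(\etaC^3).
\end{equation}
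For $m=0$, Eq.~(\ref{Zlaw}) gives $\E Z^2=2/[(N+1)(N+3)]$. In this case $\eta$ is itself symmetric, so any $\rho$ may be replaced by its symmetrization. Thus, for $k=N/2$, any material and any smooth regular prior,\footnote{For $N=2$ the second coefficient is $+1/10$. The minus sign in Eq.~(17) of the preprint \cite{JRM} is a misprint, since its Eq.~(16) expands to $\sum_{\ell\ge1}\etaC^\ell/[\ell(2\ell+1)]$.}
\begin{equation}
\bar\eta=\frac{\etaC}{N+1}+\frac{\etaC^2}{2(N+3)}+O(\etaC^3).
\end{equation}

\subsection{Exact distribution for constant heat capacity}

We now take constant heat capacity, $\rho=1$ and any $\theta\in(0,1)$. Let $V(u)$ be the volume of the set of $x\in H$ with $\ln(N^{-1}\sum_je^{x_j})<u$. It is nondecreasing, and vanishes for $u\le0$. Translations preserve volume, so Eq.~(\ref{level}) gives the whole distribution of the estimate:
\begin{equation}
\Prob(\eta>\nu)=\frac{V(u(\nu))}{V(u(0))},\qquad 0\le\nu<\etaC .
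\label{exact}
\end{equation}

To evaluate $V$, we adapt the representation of the ratio of geometric to arithmetic means of a gamma sample as a product of beta variables \cite{Glaser}. Put $y(x)=N\ln(N^{-1}\sum_je^{x_j})$ and $b_j=j/N$. For $s>0$, start from
\[
\Gamma(s)^N=\int_{\mathbb R^N}\exp\Big[\sum_j(s\xi_j-e^{\xi_j})\Big]d\xi .
\]
Set $\xi_j=x_j+t$ with $x\in H$, and integrate over $t$. Up to factors independent of $s$, this gives
\[
\int_He^{-sy(x)}dx\;\propto\;\frac{N^{Ns}\,\Gamma(s)^N}{\Gamma(Ns)}\;\propto\;\prod_{j=1}^n\frac{\Gamma(s)}{\Gamma(s+b_j)},
\]
where the last step is Gauss's multiplication formula. The $j$th factor is proportional to the Laplace transform of $(1-e^{-y})^{b_j-1}$. By uniqueness of Laplace transforms,
\begin{equation}
V(u)\propto\int_{y_j>0,\ \sum_jy_j<Nu}\ \prod_{j=1}^n(1-e^{-y_j})^{b_j-1}\,dy_j .
\label{V}
\end{equation}

We need to know how fast $V$ grows. Let $\langle\cdot\rangle$ denote the average with the normalized integrand of Eq.~(\ref{V}). Rescaling the $y_j$ by $u$ and differentiating gives
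\begin{equation}
\frac{uV'(u)}{V(u)}=n-\sum_j(1-b_j)\Big\langle\frac{y_j}{e^{y_j}-1}\Big\rangle .
\end{equation}
Now $\sum_j(1-b_j)=n/2$, and $\max(0,1-y/2)\le y/(e^y-1)\le1$. Therefore
\begin{equation}
\frac n2\le\frac{uV'}{V}\le n,\qquad
\frac{uV'}{V}\le\frac n2+\frac12\sum_j(1-b_j)\langle y_j\rangle .
\label{growth}
\end{equation}

Two observations bound the last sum. First, $uV'/V\le n$ implies $V(tu)/V(u)\ge t^n$ for $0<t<1$. This ratio is the probability that $\sum_jy_j<tNu$, so
\[
\sum_j\langle y_j\rangle\le Nu\int_0^1(1-t^n)\,dt=nu .
\]
Second, $\langle y_j\rangle$ is nondecreasing in $j$. Indeed, for $i<j$ and $y_j>y_i$, the integrand exceeds its value with $y_i$ and $y_j$ exchanged by the factor $[(1-e^{-y_j})/(1-e^{-y_i})]^{b_j-b_i}>1$.

The numbers $1-b_j$ decrease with $j$ and have mean $1/2$. Chebyshev's sum inequality then gives $\sum_j(1-b_j)\langle y_j\rangle\le nu/2$. Inserting this in Eq.~(\ref{growth}),
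\[
\frac n2\le\frac{uV'}{V}\le\frac n2\Big(1+\frac u2\Big)\le\frac n2\,\frac{u}{1-e^{-u}} .
\]
We conclude that, for $u>0$,
\begin{equation}
\frac{V(u)}{u^{n/2}}\ \text{is nondecreasing},\qquad
\frac{V(u)}{(e^u-1)^{n/2}}\ \text{is nonincreasing}.
\label{mono}
\end{equation}

\subsection{Bounds at all temperatures}

We keep the assumptions of the last subsection, and compare the distribution (\ref{exact}) with its limit (\ref{Zlaw}). For $0\le\nu<\etaC$, define
\[
\tau=\frac{\theta}{1-\nu}\in[\theta,1),\qquad A(\tau)=p+q\tau,\qquad G(\tau)=\tau^q,\qquad L(\tau)=\ln\frac{A(\tau)}{G(\tau)} .
\]
Equation (\ref{u}) then separates into a term for known labels and a loss due to their uncertainty:
\begin{equation}
u(\nu)=L(\tau)-D,\qquad D=\frac1N\sum_j\big[\ln(1-\nu\gamma_j)-\gamma_j\ln(1-\nu)\big].
\end{equation}
In particular, $u(0)=L(\theta)$. As a function of $\gamma_j$, the bracket vanishes at $0$ and $1$. Its second derivative lies between $-\nu^2/(1-\nu)^2$ and $-\nu^2$. Comparing with parabolas and using Eq.~(\ref{m}), we find
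\begin{equation}
\tfrac12pq(1-m^2)\,\nu^2\le D\le\tfrac12pq(1-m^2)\frac{\nu^2}{(1-\nu)^2}.
\label{D}
\end{equation}

We also use three elementary facts for $0<\tau<1$.

(a) $A-G\ge pq(1-\tau)^2/2$. The difference and its derivative vanish at $\tau=1$, and its second derivative is $pq\tau^{q-2}\ge pq$. (This is a case of the Cartwright-Field inequality \cite{CF}.)

(b) With $r=1/\tau$, the ratio $(e^L-1)/(r-1)^2$ decreases with $r$. Indeed $d(e^L)/dr=pq(r-1)r^{-1-p}$, so the ratio equals $pq\int_0^1t\,[1+t(r-1)]^{-1-p}dt$.

(c) The ratio $L/(1-\tau)^2$ decreases with $\tau$ and is at most $pq/(2\tau^2)$. Indeed $-L'=pq(1-\tau)/(\tau A)$, so the ratio equals $pq\int_0^1t\,dt/[\tau_tA(\tau_t)]$, where $\tau_t=1-t(1-\tau)$ and $A(\tau_t)\ge\tau_t\ge\tau$.

Fix $z\in[0,z_m]$ with $z<1$, and put $\kappa=(1-m^2)z^2/(1-z)^2$. Then $(1-\kappa)(1-z)^2=R(z)\in[0,1]$, so $\kappa\le1$.

\emph{Lower bound.} Choose $\nu=z\etaC$. Then
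\[
\frac{\nu}{1-\nu}=\frac{z}{1-z}(1-\tau),\qquad \frac1\tau-1=(1-z)\Big(\frac1\theta-1\Big).
\]
The first relation, Eq.~(\ref{D}) and (a) give $D\le\kappa(A-G)$. Since $A\le1$ and $e^{-D}\ge1-D$,
\[
e^{u(\nu)}-1=\frac{Ae^{-D}-G}{G}\ge\frac{A-G-D}{G}\ge(1-\kappa)\big(e^{L(\tau)}-1\big).
\]
The second relation and (b) give $e^{L(\tau)}-1\ge(1-z)^2(e^{L(\theta)}-1)$. Thus
\[
e^{u(\nu)}-1\ge R(z)\big(e^{u(0)}-1\big).
\]
As $V$ is nondecreasing and $R\le1$, the second part of Eq.~(\ref{mono}) yields $V(u(\nu))\ge R(z)^{n/2}V(u(0))$.

\emph{Upper bound.} Choose $\nu=g(z)$, where $g(z)=z\etaC/(\theta+z\etaC)$. Then $\tau=\theta+z\etaC$, so that
\[
\nu=\frac z{1-z}\,\frac{1-\tau}{\tau},\qquad 1-\tau=(1-z)(1-\theta).
\]
The first relation, Eq.~(\ref{D}) and (c) give $D\ge\kappa L(\tau)$. The second relation and (c) give $L(\tau)\le(1-z)^2L(\theta)$. Thus $u(\nu)\le R(z)\,u(0)$, and the first part of Eq.~(\ref{mono}) yields $V(u(\nu))\le R(z)^{n/2}V(u(0))$.

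Together with Eq.~(\ref{exact}), these two estimates show that
\begin{equation}
\Prob\big(\eta>g(z)\big)\le\Prob(Z>z)\le\Prob\big(\eta>z\etaC\big),\qquad 0\le z\le z_m .
\label{order}
\end{equation}
(At $z=1$, which requires $m=1$, all three probabilities vanish.) So $\eta$ is stochastically larger than $\etaC Z$ and stochastically smaller than $g(Z)$. The function $g$ is increasing and concave, so $\E g(Z)\le g(\E Z)$. Taking means, we arrive at our main result:
\begin{equation}
\boxed{\ F_N(m)\,\etaC\ \le\ \bar\eta\ \le\ \frac{F_N(m)\,\etaC}{1-[1-F_N(m)]\,\etaC}\ }
\label{main}
\end{equation}
It holds for every $N$ and $k$, every belief about the labels, and every temperature ratio. By Eq.~(\ref{F}), the constant $F_N(m)$ cannot be raised on the left or lowered on the right, for any of these $N$, $k$ and beliefs. The two extreme cases are
\begin{align}
\frac{\etaC}{N}&\le\bar\eta\le\frac{\etaC}{N-(N-1)\etaC}&&\text{(labels known)},\\
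\frac{\etaC}{N+1}&\le\bar\eta\le\frac{\etaC}{N+1-N\etaC}&&\text{(labels unknown)}.
\end{align}

Since $\eta$ is continuous on $K$, Eq.~(\ref{order}) also locates the largest estimate:
\begin{equation}
z_m\etaC\le\eta^*\le\frac{z_m\etaC}{1-(1-z_m)\etaC}.
\label{maxbound}
\end{equation}
These bounds do not involve $N$. They collapse to the Carnot value at $m=1$. At $m=0$ they give the familiar interval from $\etaC/2$ to $\etaC/(2-\etaC)$ \cite{EKLV,JR}.

For $N=2$, Eqs.~(\ref{order}) and (\ref{main}) also hold with the temperature-uniform prior of JRM. Write the disclosed temperature as $T=1-\etaC v$, with $v$ uniform on $(0,1)$. Equation (\ref{eta}) gives
\[
\frac{\etaC}{\eta}=\frac{\gamma T}{1-v}+\frac{1-\gamma}{v},\qquad
\frac{\etaC}{\eta}-\etaC=\frac{\gamma\theta}{1-v}+\frac{(1-\gamma)T}{v}.
\]
Define $Z$ by $1/Z=\gamma/(1-v)+(1-\gamma)/v$. This is Eq.~(\ref{Z}) in one dimension, with $x=2v-1$ and $c=1-2\gamma$. From $\theta\le T\le1$ we get $\etaC Z\le\eta\le g(Z)$ for every $v$. In particular, their one-third law is the limit of the bounds $\etaC/3\le\bar\eta\le\etaC/(3-2\etaC)$.

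\subsection{Arbitrary materials far from equilibrium}

Two statements survive for any material at any temperatures. The first makes precise the expectation of JRM that less information means less efficiency.

Suppose that the list is shuffled further, so that the vector $\gamma=(\gamma_j)$ is replaced by $M\gamma$, with $M$ doubly stochastic. By Birkhoff's theorem \cite{MOA}, $M\gamma$ is an average of permutations of $\gamma$. At each point of $K$, the heat $Q$ is positive and affine in $\gamma$, so $\eta=W/Q$ is convex in $\gamma$. Permuting $\gamma$ changes neither $\eta^*$ nor, for a symmetric prior, $\bar\eta$. Therefore
\begin{equation}
\eta^*(M\gamma)\le\eta^*(\gamma),\qquad \bar\eta(M\gamma)\le\bar\eta(\gamma).
\label{schur}
\end{equation}
Taking all $M_{ij}=1/N$ shows that both quantities are smallest at $m=0$.

At $m=0$ we have $Q=Npq(U_+-U_-)+pW$, so $\eta$ increases with $W$. Its maximum is the efficiency at maximum work, $\eta_0$, and $\eta\ge\eta_0W/W_0$. By concavity, the set $\{W>tW_0\}$ contains the copy of $K$ shrunk by the factor $1-t$ about the point of maximum work. For $\rho=1$, the mean of $W/W_0$ is thus at least $\int_0^1(1-t)^ndt=1/N$. With Eq.~(\ref{schur}), this gives the second statement: for all beliefs and $\rho=1$,
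\begin{equation}
\eta_0\le\eta^*\le\etaC,\qquad \bar\eta\ge\frac{\eta_0}{N}.
\label{any}
\end{equation}

The factor $1/N$ cannot be improved over all materials. Take $m=0$, fixed $S_\pm$ with $S_c=0$, and $U=S+\alpha\sqrt{S^2+\beta^2}$ with $0<\alpha<1$. As $\beta\to0$, the work tends to a constant minus $\alpha\sum_j|S_j|$. Its level sets are then exact scaled copies of $K$, so the mean of $W/W_0$ tends to $1/N$. Letting $\alpha\to0$ afterwards makes $pW$ negligible in $Q$, and $\bar\eta/\eta_0\to1/N$.

\section{Summary}

The fractions $1/2$ and $1/3$ found by JRM are the first members of the sequences $1/N$ and $1/(N+1)$. They are fixed by the number of undetermined final temperatures, and do not depend on the material or on the choice of a regular prior. Between the two classes lies the continuous family $F_N(m)$. Near equilibrium, knowing the labels raises the average estimate by the factor $(N+1)/N$. For constant heat capacity it doubles the largest estimate in the same limit, for every $N$.

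For constant heat capacity and the entropy-uniform prior, the near-equilibrium law is a lower bound at all temperatures. This is true of the whole distribution of the efficiency as well as its mean, and there is a matching upper bound. For other materials far from equilibrium we have proved only Eqs.~(\ref{schur}) and (\ref{any}). It remains open which materials obey Eq.~(\ref{main}), and what replaces it when the reservoirs are not identical or start at more than two temperatures.

\end{document}
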